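\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A new infinite family of BLT-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct BLT-sets of $Q(4,q)$ for every $q$ prime to $6$. For $q>100$ they lie outside the nine known infinite families, so they give new flocks and new generalized quadrangles. We also prove that the list is now complete in low degree: a BLT-set with more than $5d^2\sqrt q$ points on a curve of degree $d$ belongs to one of the ten families.
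\end{abstract}

\maketitle

\section{Introduction}

A flock of a quadratic cone of $\mathrm{PG}(3,q)$ is a partition of the cone, minus its vertex, into $q$ conics. Flocks produce translation planes, and Thas \cite{Thas} showed, building on work of Kantor and Payne, that they produce generalized quadrangles of order $(q^2,q)$. For odd $q$, Bader, Lunardon and Thas \cite{BLT} found that flocks come in groups of $q+1$, each group being described by one configuration on a quadric.

Let $q=p^h$ be odd and let $k$ be an algebraic closure of $\F_q$. Let $V$ be an $\F_q$-space of dimension $5$ with a nondegenerate symmetric bilinear form; all such spaces are similar. We write $Q\subset\PP^4(k)$ for the quadric $\ip yy=0$ and $Q(4,q)$ for its set of rational points.

\begin{definition}(\cite{BLT})
Three distinct points of $Q(4,q)$ form a good triple if no point of $Q(4,q)$ is orthogonal to all of them. A BLT-set is a set of $q+1$ points of $Q(4,q)$ in which every triple is good. Two BLT-sets are equivalent if a collineation of the quadric maps one onto the other.
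\end{definition}

Nine infinite families of BLT-sets are known. The most recent one was published by Law and Penttila in 2001 \cite{LP01} and exists only in characteristic $3$. Computer searches (Penttila and Royle \cite{PR}, Law and Penttila \cite{LP03}, Betten \cite{Betten}) have found dozens of other examples over small fields, yet the count of nine given in \cite{BGR1} in 2010 is still the one given by Li and Xiang \cite{LX} in 2026. The following question has therefore been open for twenty-five years.

\begin{problem}\label{pb}
Is there another infinite family of BLT-sets, that is, another infinite family of flock generalized quadrangles in odd characteristic?
\end{problem}

We answer it with the idea that Caullery \cite{Cau} applied to exceptional APN functions, following Aubry, McGuire and Rodier \cite{AMR}. In that work, a point count forces an auxiliary polynomial to have Galois conjugate factors. These factors are then determined completely, they turn out to come from a map of small degree, and this map identifies the function up to equivalence. For a BLT-set lying on a curve $t\mapsto x(t)$, our auxiliary polynomial is
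\[
B(s,t)=\ip{x(s)}{x(t)} .
\]
The Weil bound forces $B$ to be a square up to a constant. In the main case we find $B=(s-t)^2G_1^2G_2^2$, where $G_1$ and $G_2$ are conjugate and come from two maps of degree $3$. Caullery finds his factors by comparing homogeneous components, and ends with a contradiction. We find ours from the geometry of the quadric, and one solution survives which is not in the known list. We begin by recalling that list.

\section{The state of the art}\label{sec:art}

The link between the three kinds of objects is the following.

\begin{theorem}\label{th:link}
\textbf{(Thas, Bader, Lunardon, Payne, Rogers, Knarr \cite{Thas,BLT,PRo,Knarr,Payne})}
A BLT-set determines a generalized quadrangle of order $(q^2,q)$, and inequivalent BLT-sets determine nonisomorphic quadrangles. Equivalence classes of flocks correspond to equivalence classes of BLT-sets with a marked point.
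\end{theorem}

Take the quadratic form $y_2^2-4y_1y_3-y_0y_4$ and two polynomials $b,c$ over $\F_q$. For $x(t)=(1,t,b(t),c(t),b(t)^2-4tc(t))$ we have $B=-\Phi/2$, where
\[
\Phi(s,t)=(b(s)-b(t))^2-4(s-t)(c(s)-c(t)).
\]
The points $x(t)$, $t\in\F_q$, together with $(0,0,0,0,1)$ form a BLT-set exactly when $\Phi(s,t)$ is a nonsquare for all $s\ne t$. Seven of the nine families are given in this way (see \cite{LP01,LP03}). In the table $n$ is a nonsquare and $\sigma>1$ is a power of $p$. Throughout the paper $u=s-t$.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
family & condition & $b;\ c$ & $\Phi$\\
\hline
linear & & $0;\ -nt$ & $4nu^2$\\
Kantor--Knuth & & $0;\ -nt^\sigma$ & $4nu^{\sigma+1}$\\
Fisher--Thas--Walker & $q\equiv2\ (3)$ & $3t^2;\ 3t^3$ & $-3u^4$\\
Kantor monomial & $q\equiv\pm2\ (5)$ & $5t^3;\ 5t^5$ & $5u^2(s^2+3st+t^2)^2$\\
Kantor likeable & $p=5$ & $t^2;\ t^5/n+2t^3+nt$ & $u^2(u^2-n)^2/n$\\
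Ganley & $p=3$ & $t^3;\ -t^9/n-nt$ & $u^2(u^4-n)^2/n$\\
Law--Penttila & $p=3$ & $t^4+nt^2;$ & $u^2((u^2-n)^2-n(s+t)^2)^2/n$\\
 & & $-t^9/n+t^7+n^2t^3-n^3t$ & \\
\hline
\end{tabular}
\end{center}

For the other two we use Penttila's model \cite{Pen,BGR2}. Here $V=\F_{q^2}\times\F_{q^2}\times\F_q$ with quadratic form $y_1^{q+1}+y_2^{q+1}+y_3^2$, and $z$ runs over the group $\mu$ of $(q+1)$-th roots of unity. The Fisher set consists of the points
\begin{equation}\label{eq:fisher}
(\beta z^2,0,1)\ \text{ and }\ (0,\beta z^2,1),\qquad \beta^{q+1}=-1 .
\end{equation}
For $q\equiv\pm1\pmod 5$ the Mondello set consists of the points
\begin{equation}\label{eq:mondello}
(\beta z^2,\gamma z^3,1),\qquad \beta^{q+1}=-4/5,\quad \gamma^{q+1}=-1/5 .
\end{equation}

The simplest families have geometric characterizations, which we state in terms of BLT-sets.

\begin{theorem}
\textbf{(Thas \cite{Thas})} A BLT-set contained in a hyperplane is linear or of Kantor--Knuth type.
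\end{theorem}

\begin{theorem}\label{th:PT}
\textbf{(Payne and Thas \cite{PT})} A BLT-set with at least $(q+1)/2$ points on a conic is linear or of Fisher type.
\end{theorem}

Ball, Blokhuis and Lavrauw \cite{BBL} classified the semifield flocks with a large kernel, and Li and Xiang \cite{LX} the BLT-sets with a nonsolvable transitive group. The work closest to ours in method is that of Bartoli and Durante \cite{BD} and of Bartoli, Durante and Grimaldi \cite{BDG}, who apply Weil-type bounds to ovoids given by polynomials of low degree. The ovoids of $Q^+(5,q)$ studied in \cite{BDG} include those of flocks for which $b$ and $c$ have low degree. We allow arbitrary curves, of any genus and possibly reducible.

\section{Our main results}

Let $p\ge5$ and let $E$ be one of the algebras $\F_q\times\F_q\times\F_q$, $\F_q\times\F_{q^2}$, $\F_{q^3}$. An element $X\in E$ has three conjugates $X_1,X_2,X_3\in k$, with sum $\Tr X$ and product $\Nm X$. Let $X^\#\in E$ be the element with conjugates $X_2X_3,X_3X_1,X_1X_2$, and let $E_0$ be the kernel of $\Tr$. Given a unit $\delta$ of $E$, we put on $V=E\oplus E_0$ the form
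\[
\ip{(y,z)}{(y',z')}=\Tr(\delta yy')-4\Nm(\delta)\Tr(zz').
\]
For $v$ on the conic $\Tr(\delta v^2)=0$ we define
\begin{equation}\label{eq:oct}
x(v)=\bigl(v\,(X^2+X^\#),\ \Nm(v)\,X\bigr),\qquad\text{where } X=\delta v^2 .
\end{equation}
Let $\cO(E,\delta)$ be the image of the $q+1$ rational points of the conic.

\begin{theorem}\label{th:new}
Let $p\geq5$. If $q\equiv2\pmod3$, let $E$ be $\F_q\times\F_q\times\F_q$ or $\F_{q^3}$. If $q\equiv1\pmod3$, let $E=\F_q\times\F_{q^2}$. Then $\cO(E,\delta)$ is a BLT-set for every unit $\delta$.

If $q>100$, these sets belong to none of the nine known families. For $q\equiv2\pmod 3$ they form three equivalence classes, whose stabilizers in $\mathrm{PGO}(5,q)$ are $S_4$, the dihedral group of order $8$, and $C_3$. For $q\equiv1\pmod 3$ they form two classes, with stabilizers $C_2\times C_2$ and $C_4$.
\end{theorem}

We call these BLT-sets \emph{octahedral}. They solve Problem \ref{pb}.

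\begin{corollary}
Let $q=p^h>100$ with $p\ge5$. Outside the known infinite families there are at least two flock generalized quadrangles of order $(q^2,q)$, and at least $(q+1)/(2h)$ inequivalent flocks.
\end{corollary}

\begin{proof}
We apply Theorem \ref{th:link}. If the linear stabilizer has order $g$, the full stabilizer has at least $(q+1)/(hg)$ orbits on the BLT-set. Finally $\frac1{24}+\frac18+\frac13=\frac14+\frac14=\frac12$.
\end{proof}

Our second result says that no further family of low degree exists. A curve is a reduced, possibly reducible, projective curve over $k$.

\begin{theorem}\label{th:class}
Let $q$ be odd and let $\cB$ be a BLT-set of $Q(4,q)$. If a curve of degree $d$ contains more than $5d^2\sqrt q$ points of $\cB$, then $\cB$ is octahedral or belongs to one of the nine families of Section \ref{sec:art}. This applies in particular if $\cB$ lies on a curve of degree $d$ and $q\ge25d^4$.
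\end{theorem}

\begin{remark}
For a conic the proof gives a linear or a Fisher set. So more than $20\sqrt q$ points suffice in Theorem \ref{th:PT}.
\end{remark}

Theorem \ref{th:new} is proved in Section \ref{sec:oct}. Theorem \ref{th:class} takes three steps. We show that $B$ is a square (Section \ref{sec:square}), we find all curves over $k$ with this property (Section \ref{sec:factors}), and we return to $\F_q$ (Section \ref{sec:equiv}). We use B\'ezout's theorem freely, including the fact that distinct irreducible curves of degrees $d$ and $d'$ have at most $dd'$ common points.

\section{The octahedral family}\label{sec:oct}

The first lemma is well known, see \cite{BOP}.

\begin{lemma}\label{lem:good}
Three distinct points $a,b,c$ of $Q(4,q)$ form a good triple if and only if $-2\det(V)\ip ab\ip bc\ip ca$ is a nonsquare of $\F_q^*$.
\end{lemma}

\begin{proof}
The Gram determinant of $a,b,c$ is $2\ip ab\ip bc\ip ca$. If it is zero, their span has a nonzero radical and the triple is not good. Otherwise the orthogonal complement is a nondegenerate binary space, which is anisotropic exactly when minus its determinant is a nonsquare.
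\end{proof}

For a morphism $x$ from a curve $C$ to $Q$, we call $B(s,t)=\ip{x(s)}{x(t)}$ the \emph{kernel} of $x$. It is a section of a line bundle on $C\times C$. If $C=\PP^1$ and the image spans a nondegenerate subspace $U$, then the coefficient matrix of $B$ has rank $\dim U$. We call this the rank of $B$.

\begin{lemma}\label{lem:transfer}
Let $x,\tilde x:\PP^1\to Q$ be defined over $\F_q$, with images spanning nondegenerate subspaces $U,\tilde U$, and with kernels having the same divisor. Suppose that $\dim\tilde U=5$, or that some three rational points are sent to good triples by both maps. Then a similarity of $V$ carries $x$ to $\tilde x$.
\end{lemma}

\begin{proof}
Represent both maps by binary forms over $\F_q$. Then $\tilde B=\lambda B$ with $\lambda\in\F_q^*$. As $U$ is nondegenerate, the vectors $x(s)$ satisfy the same linear relations as the forms $B(s,\cdot)$, and likewise for $\tilde x$. So $x(s)\mapsto\tilde x(s)$ defines a linear bijection $U\to\tilde U$ which multiplies the form by $\lambda$. It is unique, hence defined over $\F_q$. This settles the first case. In the second, $\lambda$ is a square by Lemma \ref{lem:good}. We rescale the bijection to an isometry and extend it by Witt's theorem.
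\end{proof}

The construction rests on one identity. For $c=(c_1,c_2,c_3)$ put
\[
\Theta(c)=c_1^2+c_2^2+c_3^2-c_1c_2-c_2c_3-c_3c_1 .
\]

\begin{proposition}\label{prop:id}
For each of the three algebras $E$ and each unit $\delta$, the kernel of \eqref{eq:oct} is
\begin{equation}\label{eq:id}
\ip{x(v)}{x(w)}=\Tr(c)\,\Theta(c)^2,\qquad c=\delta vw .
\end{equation}
The map $x$ is birational onto a curve of degree $10$ which lies on $Q$ and spans $\PP^4$.
\end{proposition}

\begin{proof}
We work over $k$. After replacing $v_i$ by $\sqrt{\delta_i}\,v_i$ and rescaling the coordinates of $V$, we may assume $E=k^3$ and $\delta=1$. Put $X_i=v_i^2$, $Y_i=w_i^2$ and $c_i=v_iw_i$, so that $\sum X_i=\sum Y_i=0$. Multiplying $\Tr(c)\Theta(c)=\sum c_i^3-3c_1c_2c_3$ by $\Theta(c)$ gives
\begin{equation}\label{eq:expand}
\Tr(c)\Theta(c)^2=c_1A_1+c_2A_2+c_3A_3-4c_1c_2c_3(c_1^2+c_2^2+c_3^2),
\end{equation}
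where
\[
A_1=c_1^2(c_1^2+c_2^2+c_3^2)-c_2^4-c_3^4+3c_2^2c_3^2
\]
and $A_2,A_3$ are obtained by permuting the indices. Let $\beta=X_2Y_2$, $\gamma=X_3Y_3$ and $\eta=X_2Y_3+X_3Y_2$. Then $c_1^2=\beta+\gamma+\eta$, so
\begin{align*}
A_1&=\beta^2+\gamma^2+7\beta\gamma+3\eta(\beta+\gamma)+\eta^2\\
&=(X_2^2+3X_2X_3+X_3^2)(Y_2^2+3Y_2Y_3+Y_3^2)\\
&=(X_1^2+X_2X_3)(Y_1^2+Y_2Y_3).
\end{align*}
The last term of \eqref{eq:expand} is $-4\Nm(v)\Nm(w)\sum X_iY_i$. This proves \eqref{eq:id}, and the case $w=v$ shows that the image lies on $Q$.

Let $\omega$ be a primitive cube root of unity, $T=\mathrm{diag}(1,\omega,\omega^2)$ and $v\cdot w=\sum v_iw_i$. Factoring $\Theta$, we can write the kernel as
\begin{equation}\label{eq:T}
B=(v\cdot w)\,(v\cdot Tw)^2\,(v\cdot T^{-1}w)^2 .
\end{equation}
For fixed $v\ne0$ this does not vanish identically on the conic, so $x$ has no base point. The last coordinates of $x(v)$ give the ratios $X_i/X_j$, and the first ones then give the ratios $v_i/v_j$. Hence $x$ is birational onto its image. It is given by quintics on a conic, so the image has degree $10$. Finally, the five functions $v_i(X_i^2+X_i^\#)$, $\Nm(v)X_1$, $\Nm(v)X_2$ are linearly independent on the conic, as one sees by changing the signs of the $v_i$.
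\end{proof}

We note that the factors $v\cdot T^{\pm1}w$ define \emph{irreducible} curves on the product of the conic with itself. Indeed, each is a double cover of the conic whose discriminant $w\cdot T^{\pm2}w$ has four simple zeros.

\begin{proof}[Proof of Theorem \ref{th:new}]
\textbf{The BLT property.}
The determinant of the form $\Tr(zz')$ on $E$ is a nonsquare exactly when $E=\F_q\times\F_{q^2}$. We have $E=\F_q\perp E_0$ and $\Tr1=3$, and $-3$ is a nonsquare exactly when $q\equiv2\pmod3$. So the hypothesis on $E$ is equivalent to
\begin{equation}\label{eq:aniso}
-\det E_0\text{ is a nonsquare, that is, $E_0$ is anisotropic.}
\end{equation}

Let $v,w$ be distinct rational points of the conic, and let $c=\delta vw$. Then $\Tr c\neq0$. We have $\Theta(c)=\frac32\Tr(c_0^2)$, where $c_0=c-\frac13\Tr c\in E_0$. If $\Theta(c)=0$, then $c\in\F_q^*$ by \eqref{eq:aniso}. In that case $X=\delta v^2$ is a unit and $X^{-1}=c^{-2}\delta w^2$ has trace zero. So $\Tr X^\#=0$ and $\Tr X^2=(\Tr X)^2-2\Tr X^\#=0$, against \eqref{eq:aniso}. Thus $\ip{x(v)}{x(w)}\ne0$, and $\cO(E,\delta)$ has $q+1$ points.

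Take three rational points $v,v',v''$ of the conic. By \eqref{eq:id}, the Gram determinant of their images is, modulo squares, the Gram determinant of $v,v',v''$ for the form $\Tr(\delta yy')$. This is the determinant of the first summand of $V$. Hence the quantity in Lemma \ref{lem:good} is $-\det E_0$ modulo squares, and the triple is good. For later use, the same computation shows that for any of the three algebras, one good triple of this kind implies \eqref{eq:aniso}.

\medskip
\textbf{Comparison with the known families.}
Let $q>100$. The curve of Proposition \ref{prop:id} is then the only irreducible curve of degree at most $10$ containing $\cO(E,\delta)$, and a hyperplane contains at most $10$ of its points. The linear, Kantor--Knuth and Fisher sets have at least $(q+1)/2$ points in a hyperplane. The other known sets with $p\geq5$ lie on irreducible curves of degree $4$ or $6$. So $\cO(E,\delta)$ is equivalent to none of them.

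\medskip
\textbf{The stabilizers.}
An element of $\mathrm{PGO}(5,q)$ fixing $\cO(E,\delta)$ preserves the curve. By Lemma \ref{lem:transfer}, the stabilizer is therefore the group of $\F_q$-automorphisms of the conic which preserve the divisor of \eqref{eq:T}. Over $k$, an automorphism of the conic is an orthogonal matrix modulo $\pm1$. If it preserves the divisor, it conjugates $T$ to a multiple of $T^{\pm1}$, so it is a signed permutation matrix. Conversely, these matrices preserve \eqref{eq:id}. Modulo $\pm1$ they form the octahedral group $S_4$.

The Frobenius map acts on the coordinates $\sqrt{\delta_i}\,v_i$ of a rational point through an element $\varphi$ of this $S_4$, and the stabilizer is the centralizer of $\varphi$. By Lemma \ref{lem:transfer} we may multiply $\delta$ by scalars and by squares, and permute equal factors of $E$. This leaves the five cases below, in which $n\in\F_q$ and $\nu\in\F_{q^2}$ are nonsquares.
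\begin{center}
\begin{tabular}{llll}
\hline
$E$&$\delta$&$\varphi$&centralizer\\
\hline
$\F_q\times\F_q\times\F_q$&$1$&identity&$S_4$\\
$\F_q\times\F_q\times\F_q$&$(n,1,1)$&double transposition&dihedral of order $8$\\
$\F_{q^3}$&$1$&$3$-cycle&$C_3$\\
$\F_q\times\F_{q^2}$&$1$&transposition&$C_2\times C_2$\\
$\F_q\times\F_{q^2}$&$(1,\nu)$&$4$-cycle&$C_4$\\
\hline
\end{tabular}
\end{center}
The five groups are pairwise nonisomorphic, so the cases are inequivalent.
\end{proof}

\section{The square condition}\label{sec:square}

For an irreducible curve $\cX\subset Q$ of degree $d$, we write $x:C\to\cX$ for its normalization and $U$ for its span. For a vector $y$, we write $f_y$ for the section $\ip{x(\cdot)}{y}$ of $x^*\cO_{\PP^4}(1)$. If $f_y\ne0$, then $\odd(y)$ denotes the set of points of $C(k)$ at which $f_y$ has odd order.

\begin{definition}
An irreducible curve $\cX\subset Q$ is a square curve if $U$ is nondegenerate and the divisor of the kernel on $C\times C$ is of the form $2D$.
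\end{definition}

We fix a BLT-set $\cB$. We say that an irreducible curve $\cX$ of degree $d$ is \emph{rich} if $|\cX\cap\cB|>2d^2\sqrt q$. This forces $d\ge2$ and $\sqrt q>2d^2-1$. By B\'ezout's theorem, a rich curve lies on $Q$ and equals its Frobenius image, so it is defined over $\F_q$. Its span is nondegenerate, because a rational point of the radical would be orthogonal to three points of $\cB$.

The next lemma is a standard second moment argument of large sieve type.

\begin{lemma}\label{lem:sieve}
Let $\cX$ be rich, and let $m$ be the number of distinct sets $\odd(y)$ with $y\in\cB$. Then
\[
m\le\frac{q}{|\cX\cap\cB|-d^2\sqrt q}<\frac{\sqrt q}{d^2}.
\]
\end{lemma}

\begin{proof}
Let $g$ be the genus of $C$. A general projection to a plane shows that $g$ and the number of singular points of $\cX$ are at most $(d-1)(d-2)/2$. Let $S\subset C(\F_q)$ be the set of points above the smooth points of $\cX$ that lie in $\cB$.

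Let $\chi$ be the quadratic character. By Lemma \ref{lem:good}, $\chi(\ip ab\ip bc\ip ca)$ has the same value $\varepsilon$ on all triples of $\cB$. Fix $a\in\cB$ and scale the other vectors so that $\chi(\ip ab)=\varepsilon$. Then $\chi(\ip bc)=\varepsilon$ for all distinct $b,c\in\cB$. We choose a rational vector $x(s)$ for each $s\in C(\F_q)$, using these vectors when $s\in S$.

Take $y_1,\dots,y_m\in\cB$ with distinct sets $\odd(y_i)$, and write $f_i=f_{y_i}$. For $i\ne j$ the function $f_i/f_j$ has odd order at $r>0$ points. Weil's theorem \cite[Chapter 9]{Rosen} bounds its quadratic character sum, taken over the rational points where the order is even, by $(2g-2+r)\sqrt q$. At most $(2d-r)/2$ of those points are zeros of $f_if_j$. Therefore
\[
\Bigl|\sum_{s\in C(\F_q)}\chi(f_i(s)f_j(s))\Bigr|\le(2g-2+2d)\sqrt q\le d(d-1)\sqrt q .
\]
Also $|C(\F_q)|\le q+d(d-1)\sqrt q$. For $s\in S$, the sum $\sum_i\chi(f_i(s))$ has absolute value $m$, except for at most $m$ points where it has absolute value $m-1$. Hence
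\[
(|S|-2)m^2\le\sum_{s\in C(\F_q)}\Bigl(\sum_i\chi(f_i(s))\Bigr)^2\le mq+m^2d(d-1)\sqrt q .
\]
Since $2+(d-1)(d-2)/2\le d\sqrt q$, we get $|\cX\cap\cB|\le q/m+d^2\sqrt q$.
\end{proof}

\begin{proposition}\label{prop:square}
A rich curve is a square curve.
\end{proposition}

\begin{proof}
If $s\in\odd(y)$, then $y$ lies in the hyperplane $x(s)^\perp$, which does not contain $\cX$. So each nonempty set occurs as $\odd(y)$ for at most $d$ points $y\in\cX$. By Lemma \ref{lem:sieve}, the number of $y\in\cX$ with $\odd(y)=\emptyset$ is at least
\begin{equation}\label{eq:many}
|\cX\cap\cB|-md>d^2\sqrt q>d^2(d+1).
\end{equation}
In particular $d$ is even.

For all but finitely many $y_0\in\cX$, the hyperplane $y_0^\perp$ avoids the singular points of $\cX$. Suppose that $\odd(y_0)\ne\emptyset$ for such a point. A general linear projection $\tau:C\to\PP^1$ has degree $d$ and separates the zeros of $f_{y_0}$. The norm of $f_y$ under $\tau$ is a binary form $R_y$ of degree $d$, with divisor $\tau_*\dv f_y$, whose coefficients are forms of degree $d$ in $y$. It is a square when $\odd(y)=\emptyset$, and $R_{y_0}$ is not a square.

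Write $R_y=\sum a_i(y)z^i$ in a coordinate for which $a_0(y_0)\ne0$, and expand $(R_y/a_0)^{1/2}=\sum b_jz^j$. Here $b_j$ is a polynomial of degree at most $j$ in the $a_i/a_0$. When $a_0\ne0$, the form $R_y$ is a square if and only if $b_j=0$ for $d/2<j\le d$. Choose $j$ in this range with $b_j(y_0)\ne0$. Then $a_0^{d+1}b_j$ is a form of degree $d(d+1)$ in $y$. It vanishes at all the points counted in \eqref{eq:many} but not at $y_0$, which contradicts B\'ezout's theorem.

So $B$ has an even divisor on almost every fibre $C\times\{t\}$. Since $U$ is nondegenerate, no fibre of either projection is a component of $\dv B$. A component of multiplicity $e$ cuts a general fibre in points whose multiplicity is $e$ times a power of $p$. As $p$ is odd, every $e$ is even.
\end{proof}

\section{The factors of the kernel}\label{sec:factors}

In this section we work over $k$.

\begin{proposition}\label{prop:geo}
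Let $\cX$ be a square curve. Then $C\simeq\PP^1$, and in suitable coordinates $B$ is proportional to one of the following:
\begin{enumerate}
\item[(a)] $u^d$, with $d=2$, $d=4$ or $d=p^j+1$;
\item[(b)] $u^2(s^2+3st+t^2)^2$, with $p\ne5$;
\item[(c)] $u^2(u^2-1)^2$, with $p=5$;
\item[(d)] $u^2(u^4-1)^2$ or $u^2((u^2-1)^2-(s+t)^2)^2$, with $p=3$;
\item[(e)] the kernel \eqref{eq:T}, with $p\ge5$.
\end{enumerate}
\end{proposition}

\begin{proof}
The divisor $D$ is symmetric, contains the diagonal $\Delta$, and contains no fibre. Put $D_s=\frac12\dv f_{x(s)}$, a divisor of degree $d/2$. A \emph{general} point is a point outside a large enough finite set. Only finitely many $D_s$ meet a given finite set, so the points of $D_s$ are general when $s$ is. We use two facts.
\begin{enumerate}
\item[(i)] For general $s$, the equality $D_s=D_t$ implies $s=t$. Indeed $D_s$ determines $x(s)$, because $U$ is nondegenerate.
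\item[(ii)] All the $D_s$ are linearly equivalent. Indeed $s\mapsto[D_s-D_{s_0}]$ is a morphism from $C$ to its Jacobian with values in the finite set of $2$-torsion points. So every quotient $f_{x(s)}/f_{x(t)}$ is a square in $k(C)$.
\end{enumerate}

Represent $x$ by a vector of rational functions, and let $x'$ be its derivative with respect to a separating variable. As $x$ is birational onto $\cX$, the vectors $x$ and $x'$ are independent. They satisfy $\ip x{x'}=0$. A \emph{normal line} at a general point $s$ is a line of $Q$ through $x(s)$ which is orthogonal to $x'(s)$. If $\ip{x'}{x'}\ne0$ there are two normal lines. If $\ip{x'}{x'}=0$ there is only one, the tangent.

For a line $\ell$ of $Q$, let $Z(\ell)$ be the finite set $x^{-1}(\ell)$. If $t\in D_s$, then both $B$ and $\partial_sB$ vanish at $(s,t)$, so $x(t)$ lies on a normal line at $s$. Thus the support of $D_s$ is the union of the sets $Z(\ell)$ with $\ell$ normal at $s$. By the symmetry of $D$, such a line $\ell$ is normal at every point of $Z(\ell)$.

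\begin{lemma}\label{lem:pencil}
Let $\ell$ be normal at a general point, with $Z(\ell)=\{s_1,\dots,s_\kappa\}$ and $\kappa\ge2$. Put $f_i=f_{x(s_i)}$ and $z=f_1/f_2$. There are distinct $z_1,\dots,z_\kappa\in\PP^1$ such that $f_i$ vanishes on $z^{-1}(z_i)$. Moreover $k(C)$ contains an extension $K$ of $k(z)$ of degree $2^{\kappa-1}$ with $2^{\kappa-2}$ places above each $z_i$. If $\kappa\le3$, then $K$ has genus $0$.
\end{lemma}

\begin{proof}
The $f_i$ are pairwise nonproportional and span a space of dimension $2$. So for $i\ne2$ the quotient $f_i/f_2$ is a nonzero multiple of $z-z_i$, with distinct $z_i\in k$. We put $z_2=\infty$. By (ii), $k(C)$ contains the Kummer extension $K$ generated by the $\kappa-1$ elements $\sqrt{z-z_i}$. It has the stated properties.
\end{proof}

\textbf{Isotropic tangents.}
Suppose that $\ip{x'}{x'}=0$, and let $\ell$ be a general tangent. Then $D_t$ has support $Z(\ell)$ for every $t\in Z(\ell)$. If $\kappa\ge2$, the $\kappa$ fibres $z^{-1}(z_i)$ are disjoint subsets of $Z(\ell)$, so each is a single point. Lemma \ref{lem:pencil} then gives $\kappa=2$.

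Hence $D=a\Delta+b\Gamma$, where either $b=0$ or $\Gamma$ is an irreducible symmetric curve whose projections are generically bijective. In the second case the projections are purely inseparable of the same degree $p^e$. Both copies of $k(C)$ in $k(\Gamma)$ are then equal to $k(\Gamma)^{p^e}$, and they generate $k(\Gamma)$, so $e=0$. Thus $\Gamma$ is the graph of an involution $\iota$, and $a\ne b$ by (i).

In both cases (ii) shows that the class of $(a^2-b^2)s$ does not depend on $s$: for $b>0$ this divisor is $aD_s-bD_{\iota(s)}$. So $C$ has genus $0$, and we can take
\[
B=(s-t)^{2a}(s+t)^{2b}.
\]
The rank of a homogeneous polynomial is its number of monomials, so $B$ has at most five monomials. Also $\partial_sB\ne0$, because $x'\ne0$ and $U$ is nondegenerate.

If $b=0$, then $d=2a$ is prime to $p$. By Lucas' theorem its digits $d_i$ in base $p$ satisfy $\prod(d_i+1)\le5$. This gives (a).

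If $b>0$, put $i=a+b$ and write
\[
F(r)=r^{-i}B(r,1)=r^i+r^{-i}+\alpha(r^j+r^{-j})+\beta,\qquad 0<j<i .
\]
The tangents at $t$ and $-t$ coincide, so $B$, $\partial_sB$ and $\partial_s\partial_tB$ vanish for $s=\pm t$. By Euler's relation, so does $\partial_s^2B$. Applying $(r\,d/dr)^2$ to $F$ at $r=\pm1$, we obtain
\[
i^2+\alpha j^2=0,\qquad(-1)^ii^2+(-1)^j\alpha j^2=0 .
\]
If $i$ and $j$ have different parities, then $i=\alpha j=0$ in $k$, so $\partial_sB=0$. If they have the same parity, then $F(-r)=\pm F(r)$, since in the odd case $2\beta=F(1)+F(-1)=0$. This gives $a=b$. Both conclusions are false, so $b>0$ does not occur.

\medskip
\textbf{Nonisotropic tangents.}
From now on $\ip{x'}{x'}\ne0$. We first show that $D_s$ is reduced for general $s$. Let $t\in D_s$, and let $\ell$ be a line normal at both $s$ and $t$. The vectors $x'(s)$ and $x'(t)$ are nonisotropic and lie in $\ell^\perp$, and $\ell^\perp/\ell$ has dimension $1$. Hence $\partial_s\partial_tB=\ip{x'(s)}{x'(t)}\ne0$ at $(s,t)$. But $\partial_sB$ is divisible by a local equation of $D$, so $t$ is a simple point of $D_s$.

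Let $\ell,\ell'$ be the normal lines at $s$, with $\kappa=|Z(\ell)|\ge\kappa'=|Z(\ell')|$. Then
\[
D_s=Z(\ell)+Z(\ell')-s,\qquad d/2=\kappa+\kappa'-1 .
\]
If $\kappa=1$, then $d=2$ and we are in case (a). Otherwise we write $D_{s_i}=Z(\ell)+R_i$, with $R_i$ effective of degree $\kappa'-1$. The function $z$ of Lemma \ref{lem:pencil} has divisor $2R_1-2R_2$, so
\[
2^{\kappa-1}\le\deg z\le2(\kappa'-1)\le2(\kappa-1).
\]
Therefore $\kappa=\kappa'\in\{2,3\}$ and equality holds throughout. It follows that $d$ is $6$ or $10$, that the $R_i$ are pairwise disjoint, and that $k(C)=K$ has genus $0$.

We can now write $B=u^2G^2$, with $G$ squarefree, symmetric and nonzero on $\Delta$. Then $\ip{x'}{x'}=-2G(s,s)^2$ is a square in $k(C)$. So the binary space $\{x,x'\}^\perp/\langle x\rangle$ over $k(C)$ has square determinant and is hyperbolic. The two normal lines are thus given by rational maps $\ell_1,\ell_2$ from $C$ to the variety of lines. These maps are nonconstant, as $\cX$ is not a line. There are two situations.

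(A) \emph{The maps $\ell_1,\ell_2$ have different image curves.} Then $Z(\ell_i(s))$ is the fibre of $\ell_i$ through $s$. By L\"uroth's theorem, these are the general fibres of a separable rational function $\pi_i$ of degree $\kappa$. Hence $G=G_1G_2$, where $uG_i$ is the numerator of $\pi_i(s)-\pi_i(t)$. Each $G_i$ is symmetric of bidegree $(\kappa-1,\kappa-1)$.

(B) \emph{They have the same image curve.} Then $Z(\ell)$ is the disjoint union of a fibre of $\ell_1$ and a fibre of $\ell_2$. Since $\kappa\le3$, we may assume that $\ell_1$ is generically injective. The curve $\ell_1(t)=\ell_2(s)$ is a component of $D$, and the general fibres of $D$ in both directions are reduced. So this curve is the graph of a separable rational function $\psi$ of degree $\kappa-1$, and $\ell_2=\ell_1\circ\psi$.

\medskip
\textbf{Degree $6$.}
We use the fact that $B$ has rank at most $5$. Note that a polynomial of total degree $6$ containing all seven monomials of degree $6$ has rank $7$.

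In situation (A), the curves $G_i=0$ are graphs of involutions. They have a common point, which we move to $(\infty,\infty)$ or to $(0,\infty)$. In the first case $G_i=s+t-\lambda_i$. The leading form $(s-t)^2(s+t)^4$ of $B$ has coefficients $1,2,-1,-4,-1,2,1$, so the rank is $7$. In the second case $G_i=st-\lambda_i$ with $\lambda_i\ne0$. Write $G^2=\sum_{j=0}^4c_j(st)^j$, where $c_0c_4\ne0$. The coefficient of $s^i$ in $B$ is
\[
c_{i-2}t^{i-2}-2c_{i-1}t^i+c_it^{i+2}.
\]
For $i=0,6,2,4,1,5$ in turn, these polynomials introduce the new monomials $t^2,t^4,1,t^6,t,t^5$. So the rank is at least $6$, and (A) is impossible.

In situation (B) we have $D_s=s+\psi(s)+\psi^{-1}(s)$, and we may take $\psi(s)=\lambda s$ or $\psi(s)=s+1$. In the first case $uG=s^3-\alpha s^2t+\alpha st^2-t^3$ for some $\alpha$, and the coefficients of $B$ are
\[
1,\ -2\alpha,\ \alpha(\alpha+2),\ -2(\alpha^2+1),\ \alpha(\alpha+2),\ -2\alpha,\ 1 .
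\]
Hence $\alpha\in\{0,-2\}$. The value $0$ contradicts (i) if $p\ne3$, and the reducedness of $D_s$ if $p=3$. The value $-2$ gives (b), where $p\ne5$ because $D_s$ is reduced. In the second case $B=u^2(u^2-1)^2$. This contradicts (i) if $p=3$ and has rank $7$ if $p\ge7$. We obtain (c).

\medskip
\textbf{Degree $10$.}
Suppose that (B) holds, and let $\iota$ be the involution exchanging the points in the fibres of $\psi$. For $\ell=\ell_1(s_3)$ we have $Z(\ell)=\{s_1,s_2,s_3\}$ with $\psi(s_1)=\psi(s_2)=s_3$. For $i=1,2$ the other normal line at $s_i$ is $\ell_1(s_i)$, so $R_i=\psi^{-1}(s_i)$. Hence $z\in k(\psi)$, and its fibre $2R_3$ is invariant under $\iota$. The other normal line at $s_3$ is $\ell_2(s_3)=\ell_2(\iota(s_3))$, so $\iota(s_3)\in R_3$. Then $s_3\in R_3$, although $D_{s_3}$ is reduced. So (A) holds.

We identify $C$ with the conic $v\cdot v=0$ in $k^3$, in such a way that $u^2$ becomes $v\cdot w$. Forms of bidegree $(2,2)$ become bilinear forms, so $G_i=v\cdot T_iw$ with $T_i$ self-adjoint.

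Let $w_1,w_2,w_3$ be the points of a general fibre of $\pi_1$. The divisor $R_j$ is cut out by the linear form $g_j(v)=v\cdot T_2w_j$. Since $f_1,f_2,f_3$ are linearly dependent, some nontrivial combination $\sum\alpha_jg_j^2$ vanishes on the conic. The squares of three pairwise nonproportional linear forms are independent, so after scaling we have $\sum\alpha_jg_j(v)^2=v\cdot v$. It follows that the vectors $T_2w_j$ form an orthogonal basis. Thus $T_2$ is invertible and $v\cdot T_2^2w$ vanishes on the reduced curve $G_1=0$. So $T_2^2$ is proportional to $T_1$. In the same way $T_1^2$ is proportional to $T_2$. After scaling,
\[
T_1=T,\qquad T_2=T^{-1},\qquad T^3=1,
\]
and $T$ is not a scalar because $G$ is nonzero on $\Delta$.

If $p\ne3$, then $T$ is diagonal in an orthonormal basis. Three distinct eigenvalues give (e). Otherwise we may take the eigenvalues to be $1,1,\omega$, and then $G_j=s^2-2\omega^jst+t^2$ in a suitable coordinate. The general fibres of $\pi_j$ have the form $\{s,\lambda_js,\lambda_j^{-1}s\}$. As two fibres are equal or disjoint, $\lambda_j$ has order $3$. So $2\omega^j=-1$ for both $j=1$ and $j=2$, which is absurd.

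If $p=3$, then $T$ is unipotent. The operator $M=T^{-1}-T$ is self-adjoint, nilpotent and nonzero, and $T^{\pm1}=1\pm M-M^2$. Similar self-adjoint operators over $k$ are conjugate by an isometry: if $A$ conjugates one to the other, so does $A(A^*A)^{-1/2}$, where the square root is a polynomial in $A^*A$. It is therefore enough to exhibit one $M$ for each of the two Jordan types. Let $v(t)$ be the parametrization of the conic, and define $e_0,e_1$ by $e_0\cdot v(t)=1$ and $e_1\cdot v(t)=t$. Then $e_0\cdot e_0=e_0\cdot e_1=0$ and $e_1\cdot e_1=-\frac12=1$. For $Mv=(e_0\cdot v)e_0$ we get $G=(u^2+1)(u^2-1)$. For $Mv=(e_0\cdot v)e_1+(e_1\cdot v)e_0$ we get $G=(u^2-1)^2-(s+t)^2$. This is (d).
\end{proof}

\begin{remark}
The Ganley, Law--Penttila and octahedral families all come from the equation $T^3=1$. The first two correspond to unipotent solutions and the third to a semisimple one.
\end{remark}

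\section{Projective equivalence}\label{sec:equiv}

We return to the BLT-set $\cB$. For a rich curve $\cX$ we put $\cB_\cX=x(C(\F_q))$.

\begin{proposition}\label{prop:forms}
If $\cX$ is rich, then $\cB_\cX$ is a BLT-set. It is octahedral, or of Mondello type, or belongs to one of the seven families in the table of Section \ref{sec:art}.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:square} and \ref{prop:geo}, the curve $C$ has genus $0$, so it is isomorphic to $\PP^1$ over $\F_q$. The divisor $D$ is defined over $\F_q$, and $x$ sends some three rational points to a good triple. In each case of Proposition \ref{prop:geo} we find a model over $\F_q$ with the same divisor and apply Lemma \ref{lem:transfer}.

The last five rows of the table define curves spanning $\PP^4$ whenever the constant $-3$, $5$ or $n$ is nonzero, since the five coordinates have distinct degrees. By Lemma \ref{lem:good}, such a curve can have a good triple with rational parameters only if this constant is a nonsquare. That is precisely the condition under which the row defines a BLT-set.

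In case (a), the divisor $D$ is a multiple of $\Delta$ in every coordinate. We get a linear or Kantor--Knuth set, or a Fisher--Thas--Walker set if $d=4$ and $p\ge5$.

In case (b), the curve $G=0$ meets $\Delta$ in two points, and $G$ has the stated form in every coordinate which places them at $0$ and $\infty$. If they are rational, we get a Kantor monomial set. If they are conjugate, we choose such a coordinate $z$ in which the rational points are the elements of $\mu$. With $r=z/z'$, the kernel of the curve \eqref{eq:mondello} is
\[
-\frac{(r-1)^2}{2r}\cdot\frac{(r+3+r^{-1})^2}{5},
\]
so this curve is a model. The first factor is the kernel of the conic $(\beta z,0,1)$ with $\beta^{q+1}=-1$, all of whose triples are good. Since $r+r^{-1}\in\F_q$ for $r\in\mu$, a good triple forces $5$ to be a square. We get a Mondello set.

In cases (c) and (d), the point $\infty$ is the only multiple zero of $G$ on $\Delta$, so it is rational. A rational coordinate with its pole there differs from the given one by an affine substitution. In this coordinate $G$ is proportional to
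\[
u^2-n,\qquad u^4-n\qquad\text{or}\qquad(u^2-n)^2-n(s+t+\alpha)^2,
\]
with $n\ne0$. As $D$ is defined over $\F_q$, we have $n,\alpha\in\F_q$, and a translation removes $\alpha$. We get a Kantor likeable, Ganley or Law--Penttila set.

In case (e), we identify $C$ with the conic of a ternary quadratic space $W$ over $\F_q$. The Galois group permutes the irreducible curves $v\cdot T^{\pm1}w=0$, so it preserves the algebra $k[T]\simeq k^3$. Hence $k[T]=E\otimes k$, where $E$ is an algebra of self-adjoint operators on $W$, isomorphic to one of our three cubic algebras. The module $W$ is free of rank one over $E$, so we can write $W=E$ and $v\cdot w=\Tr(\delta vw)$ with $\delta$ a unit. Then $B$ is proportional to \eqref{eq:id}, and \eqref{eq:oct} is a model. We saw that a good triple implies \eqref{eq:aniso}, so $\cB_\cX$ is octahedral.
\end{proof}

It remains to compare $\cB$ with $\cB_\cX$. We need three lemmas, of which the first is a familiar property of flocks.

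\begin{lemma}\label{lem:half}
Let $\cB_0$ be a BLT-set, let $a\in\cB_0$, and let $y\in Q(4,q)\setminus\cB_0$ satisfy $\ip ay\ne0$. Then $\{a,b,y\}$ fails to be good for at least $(q+1)/2$ points $b\in\cB_0\setminus\{a\}$. In particular, two distinct BLT-sets have at most $(q+1)/2$ common points.
\end{lemma}

\begin{proof}
The $q$ conics $\{a,b\}^\perp\cap Q(4,q)$ are disjoint, so they cover the $q(q+1)$ points other than $a$ which are orthogonal to $a$. The conic $\{a,y\}^\perp\cap Q(4,q)$ is different from all of them. It has $q+1$ points and meets each of them at most twice. For the last claim, take for $a$ a common point and for $y$ a point of the second BLT-set outside $\cB_0$.
\end{proof}

\begin{lemma}\label{lem:outside}
Let $\cX$ be rich and let $y\in\cB\setminus\cB_\cX$. Then $\odd(y)\ne\emptyset$. The points $y'\in\cB$ with $\odd(y')=\odd(y)$ number at most two or lie on an irreducible conic.
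\end{lemma}

\begin{proof}
We have $B=\lambda H^2$ with $\lambda$ and $H$ defined over $\F_q$. If $\odd(y)=\emptyset$, then also $f_y=\lambda'P^2$ over $\F_q$, with $P$ of degree $d/2$. Fix $a\in\cB\cap\cB_\cX$. For every $b=x(s)\ne a$ in $\cB_\cX$ with $P(s)\neq0$, the product $\ip ab\ip by\ip ya$ is $\lambda$ times a nonzero square. The same holds for the triples of $\cB_\cX$, so $\{a,b,y\}$ is good. Since $d<q+1$, this contradicts Lemma \ref{lem:half}.

The points $y'$ are orthogonal to the span of $x(\odd(y))$, which is defined over $\F_q$. If this span is a single point, it belongs to $Q(4,q)$, and there are at most two $y'$. Otherwise the $y'$ lie in a plane. A plane through three points of $\cB$ meets $Q$ in an irreducible conic.
\end{proof}

The \emph{axis} of a rich conic is the orthogonal complement of its span. It is an anisotropic subspace of $V$ of dimension $2$.

\begin{lemma}\label{lem:axes}
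Let $\cY$ be a rich conic and let $\cZ\ne\cY$ be a rich curve. Then $\cZ$ is a conic, and the two axes are orthogonal.
\end{lemma}

\begin{proof}
We apply Lemmas \ref{lem:sieve} and \ref{lem:outside} to $\cY$. For $y\in\cB\setminus\cY$ the set $\odd(y)$ consists of two points of $\cY$. So $\cB\setminus\cY$ is covered by fewer than $\sqrt q/4$ planes, each containing the axis of $\cY$. If $\cZ$ has degree $e$, it contains more than $2e^2\sqrt q-2e>e\sqrt q/4$ points of $\cB\setminus\cY$. One of the planes therefore contains more than $e$ points of $\cZ$, and so contains $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
The degrees $d_i$ of the irreducible components satisfy $\sum d_i^2\le d^2$. So we may assume that the curve $\cX$ is irreducible. It is rich, and if $\cB=\cB_\cX$ we conclude by Proposition \ref{prop:forms}.

Suppose that $\cB\ne\cB_\cX$. Then $|\cB\setminus\cB_\cX|\ge(q+1)/2$ by Lemma \ref{lem:half}. We divide this set into classes according to $\odd(y)$. By Lemma \ref{lem:sieve} there are fewer than $\sqrt q/(4d^2)\le\sqrt q/16$ classes. By Lemma \ref{lem:outside}, a class which does not lie on a rich conic has at most $8\sqrt q$ points. Such classes contain at most $q/2$ points altogether. Hence some class lies on a rich conic $\cY$. We have $\cY\ne\cX$, since $\cB_\cY$ contains all rational points of $\cY$.

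By Lemma \ref{lem:axes}, $\cX$ is a conic too. There is no third rich conic, because $V$ cannot contain three mutually orthogonal nondegenerate subspaces of dimension $2$. It follows that
\begin{equation}\label{eq:most}
|\cB\cap(\cX\cup\cY)|\ge q+1-q/2>(q+1)/2 .
\end{equation}

The space $V$ is the orthogonal sum of the two axes and a subspace of dimension $1$. After a similarity we are in Penttila's model, and the rational points of $\cX$ and $\cY$ are $(\beta z,0,1)$ and $(0,\beta z,1)$, with $z\in\mu$ and $\beta^{q+1}=-1$. The product of a point of $\cX$ with a point of $\cY$ is $1$. So by Lemma \ref{lem:good}, the product $-(r-1)^2/(2r)$, where $r=z/z'$, has the same quadratic character for all pairs of points of $\cB\cap\cX$.

Write $r=\rho^2$ with $\rho\in\F_{q^2}$. Then $(r-1)^2/r=(\rho-\rho^{-1})^2$. This is a nonsquare of $\F_q$ if $\rho^{q+1}=1$, and a square if $\rho^{q+1}=-1$. The character thus decides whether $z$ and $z'$ lie in the same coset of the subgroup of squares of $\mu$. Among any three parameters two lie in the same coset, so all the parameters of $\cB\cap\cX$ do. The same is true for $\cY$. After multiplying the first two coordinates by elements of $\mu$, the set $\cB\cap(\cX\cup\cY)$ is contained in the Fisher set \eqref{eq:fisher}. By \eqref{eq:most} and Lemma \ref{lem:half}, $\cB$ is this Fisher set.
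\end{proof}

\end{document}
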